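\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Imag{\operatorname{Im}}
\def\Real{\operatorname{Re}}

\begin{document}

\title[A short proof of Smyth's conjecture]{A short proof of Smyth's conjecture on the Mahler measure of trinomials of height $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Voutier recently proved Smyth's conjecture, which says which trinomials
$z^{n} \pm z^{k} \pm 1$ have Mahler measure below $M(x+y+1)=1.381356\ldots$, and
gave an expansion of these measures that is uniform in $k$. We give a short proof
of both results. It uses two integrations by parts and a bound for one rational
function, and it needs no computer calculation.
\end{abstract}

\maketitle

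\section{Introduction}

Let $P(z)=(z-\alpha_{1}) \cdots (z-\alpha_{n})$ have integer coefficients. Its
\emph{Mahler measure} is
\[
M(P)=\prod_{j=1}^{n} \max \{1,|\alpha_{j}|\}
=\exp \left( \frac{1}{2\pi} \int_{0}^{2\pi} \log |P(e^{it})| \, dt \right),
\]
where the second equality is Jensen's formula. In several variables, one averages
over the unit torus instead.

Lehmer \cite{Le} asked whether $M(P)$ can exceed $1$ by an arbitrarily small
amount. Smyth \cite{S1} showed that it cannot if $P$ is irreducible and
\emph{non-reciprocal}, meaning that $P(z) \neq \pm z^{n}P(1/z)$. In that case the
least measure above $1$ is that of the trinomial $z^{3}-z-1$.

\subsection{Conjectures}

According to a conjecture of Boyd \cite{Bo}, the measures of non-reciprocal
polynomials first accumulate at
\[
\rho=M(x+y+1)=1.381356\ldots,
\]
a number evaluated by Smyth \cite{S2}. Smyth also predicted which trinomials with
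coefficients $\pm 1$ lie below this point (see \cite[Conjecture~1.1]{Fl}).

\begin{conjecture}[Smyth]
\label{conj:smyth}
Suppose that $0<k<n$ and $\gcd(n,k)=1$.

{\rm (a)} $M(z^{n}+z^{k}+1)<\rho$ exactly when $3 \mid (n+k)$.

{\rm (b)} For odd $n$, $M(z^{n}-z^{k}+1)<\rho$ exactly when $3 \nmid (n+k)$.

{\rm (c)} For even $n$, $M(z^{n}-z^{k}-1)<\rho$ exactly when $3 \nmid (n+k)$.
\end{conjecture}

\subsection{Previous Work}

Boyd \cite{Bo} found the leading term of $\log M(z^{n}+z+1)-\log \rho$, and Condon
\cite{Co} found the complete asymptotic expansion. For general $k$, the leading
term is due to Duke \cite{Du} in case~(a) and to Flammang \cite{Fl} in cases~(b)
and~(c). Their results settle the conjecture when $n$ is large in terms of $k$.

The full conjecture was proved by Voutier \cite{Vo}. He moves two logarithmic
integrals onto an infinite vertical ray, compares them with a model integral, and
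controls the difference by Taylor estimates. This covers $n \geq 24$. The other
$172$ cases are checked by computer.

\subsection{Results}

We give a simpler proof of the main theorem of \cite{Vo}, which can be stated as
follows.

\begin{theorem}[Voutier]
\label{thm:main}
Conjecture~$\ref{conj:smyth}$ is true. Moreover, let $P$ be one of its trinomials,
with $n \geq 2k$, and let $\epsilon \in \{-1,0,1\}$ be the residue of $n+k$ modulo
$3$. Then
\begin{equation}
\label{eq:expansion}
\log M(P)=\log \rho+\frac{A}{n^{2}}+\frac{Ak+B}{n^{3}}
+O\!\left( \frac{k^{2}}{n^{4}} \right),
\end{equation}
with an absolute and effective implied constant, where $A$ and $B$ are given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\textup{case (a)}} & \multicolumn{2}{c}{\textup{cases (b) and (c)}} \\
 & \epsilon=0 & \epsilon=\pm 1 & \epsilon=0 & \epsilon=\pm 1 \\ \hline
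A & -\pi\sqrt{3}/6 & \pi\sqrt{3}/18 & \pi\sqrt{3}/12 & -\pi\sqrt{3}/36 \\
B & 0 & 4\pi^{2}\epsilon/81 & 0 & -5\pi^{2}\epsilon/81
\end{array}
\]
\end{theorem}

The proof in \cite{Vo} starts from the integrals of \cite{Du,Fl}, obtained by
averaging over the $k$-th roots of unity. Integration by parts is awkward for
these integrals, because it produces a denominator that can be as small as $k$.
We average over the $(n-k)$-th roots of unity instead. The denominator is then
$n-kx$, whose modulus is at least $n/2$ on the whole unit disc. Two integrations
by parts give both main terms as boundary values. The remainder is an integral
over two short circular arcs, on which the modulus of the integrand can be computed
exactly. The resulting bound decides the conjecture for all $n \geq 5$, and only
five polynomials, of degree at most $4$, need their zeros located.

Several ingredients come from earlier work. The averaging and splitting of the
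integral follow \cite[Lemma~3.1]{Vo}. Changing the path of integration is also an
idea of \cite{Vo}, although we need it only once, for a rational function.
Integration by parts is the method of \cite{Co,Du,Fl}, and Condon likewise uses
the decay of a high power to bound the remainder. The two main terms in
Lemma~\ref{lem:estimate} appear in \cite[Section~5]{Vo}. What we add is the choice
of averaging and of arcs, and the remainder bound that they give.

\section{Preliminaries}

\subsection{Reductions}

We treat all choices of signs together. Let
\[
P(z)=z^{n}+az^{k}+b, \qquad \delta=a^{n}b^{n-k},
\]
where $a,b \in \{\pm 1\}$, $0<k<n$ and $\gcd(n,k)=1$. Then $\delta=1$ in case~(a)
and $\delta=-1$ in cases~(b) and~(c), so the table defines $A$ and $B$ as functions
of $\delta$ and $\epsilon$. Conjecture~\ref{conj:smyth} will follow once we show
that
\[
\Delta=\log M(P)-\log \rho
\]
has the same sign as $A$.

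The trinomial $bz^{n}P(1/z)=z^{n}+abz^{n-k}+b$ has the same measure and the same
$\delta$ as $P$. It also has the same $A$, because
$n+(n-k) \equiv -(n+k) \pmod{3}$. So from now on we assume that $n \geq 2k$.

\subsection{Notation}

Put
\[
m=n-k, \quad \omega=e^{\pi i/3}, \quad \lambda=n-k\omega, \quad
Q=|\lambda|^{2}=n^{2}-nk+k^{2}.
\]
Note that $Q=m^{2}+nk=n^{2}-mk \geq 3n^{2}/4$. For a complex variable $x$, write
\[
y=1-x, \quad W=(-1)^{k}\delta \, \frac{x^{n}}{y^{m}}, \quad
L=n-kx, \quad N=n-2mx-kx^{2}.
\]
Since $1-\omega=\omega^{-1}$ and $\omega^{3}=-1$, we have
$W(\omega)=\delta\omega^{2(n+k)}=\delta e^{2\pi i\epsilon/3}$. We write this number
as $e^{i\theta}$, with $-\pi<\theta \leq \pi$.

Finally, define two arcs by
\[
\gamma_{-} \colon x=e^{it}, \qquad \gamma_{+} \colon x=1-e^{-it}
\qquad (0 \leq t \leq \pi/3).
\]
They run to $\omega$ from $1$ and from $0$, respectively. For a non-zero integer
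$q$, let $\gamma_{q}$ be $\gamma_{+}$ or $\gamma_{-}$ according to the sign of $q$.
Thus $W^{q}$ vanishes at the initial point of $\gamma_{q}$.

\section{An Exact Identity}

\begin{lemma}
\label{lem:identity}
We have
\begin{equation}
\label{eq:identity}
\Delta=\frac{1}{\pi} \sum_{q \neq 0} \frac{1}{q}
\Imag \int_{\gamma_{q}} W^{q} \, \frac{dx}{mx}.
\end{equation}
In particular, $M(P)$ depends only on $n$, $k$ and $\delta$.
\end{lemma}

\begin{proof}
The number $\log M(P)$ is the mean of $\log |P(1/z)|=\log |1+az^{m}+bz^{n}|$ over
$|z|=1$. This mean does not change if we replace $z$ by $\eta z$ with
$\eta^{m}=1$. Put $x=-az^{m}$. Since $\gcd(n,m)=1$,
\[
\prod_{\eta^{m}=1} \left( 1+az^{m}+b\eta^{n}z^{n} \right)
=y^{m}-(-bz^{n})^{m}=y^{m}(1-W).
\]
Taking means, and using the symmetry $x \mapsto \overline{x}$, we get
\[
\log M(P)=\frac{1}{\pi m} \int_{0}^{\pi} \log |y^{m}(1-W)| \, dt,
\qquad x=e^{it}.
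\]
Here $|W|=|y|^{-m}$, and $|y|=2\sin(t/2)$ exceeds $1$ exactly when $t>\pi/3$.
Jensen's formula gives $\log \rho=\frac{1}{\pi}\int_{\pi/3}^{\pi} \log |y| \, dt$.
Subtracting,
\[
\pi m\Delta=\int_{0}^{\pi/3} \log |1-W^{-1}| \, dt
+\int_{\pi/3}^{\pi} \log |1-W| \, dt.
\]

Expand both integrands by $\log |1-w|=-\Real \sum_{q \geq 1} w^{q}/q$. The partial
sums are dominated by $-\log(1-|w|)$, which is integrable because its only
singularity is a logarithmic one at $t=\pi/3$. So we may integrate termwise. As
$dx/x=i\,dt$, the first integral gives the terms of \eqref{eq:identity} with $q<0$.
The second equals
\[
\sum_{q \geq 1} \frac{1}{q} \Imag \int_{-1}^{\omega} W^{q} \, \frac{dx}{x},
\]
where the path follows the upper half of the unit circle. For $q \geq 1$, the
rational function $W^{q}/x$ has no pole in $\Real x<1$, so we may replace this path
by the segment $[-1,0]$ followed by $\gamma_{+}$. The integral over the segment is
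real, and what is left gives the terms with $q>0$.
\end{proof}

\section{The Main Estimate}

\begin{lemma}
\label{lem:arcs}
Let $r=2\sin(t/2) \in [0,1]$, where $t$ is the parameter on $\gamma_{\pm}$. Then
\[
\frac{|N|}{|L|^{4}} \leq \frac{\sqrt{3}}{Q^{3/2}r^{2}} \quad \text{on } \gamma_{-},
\qquad
\frac{|N|}{|L|^{4}} \leq \frac{\sqrt{3}}{Q^{3/2}} \quad \text{on } \gamma_{+}.
\]
\end{lemma}

\begin{proof}
On $\gamma_{-}$ we have $N/x=m(\cos t-2)-i(n+k)\sin t$. Since
$(n+k)^{2}=m^{2}+4nk$, it follows that $|N|^{2}=m^{2}(5-4\cos t)+4nk\sin^{2}t$.
Also $|L|^{2}=n^{2}+k^{2}-2nk\cos t$. Substituting $2\cos t=2-r^{2}$, we obtain
\begin{equation}
\label{eq:moduli}
|L|^{2}=Q-nk(1-r^{2}), \qquad |N|^{2}=Q(1+2r^{2})-nk(1-r^{2})^{2}.
\end{equation}
Now $nk \leq 2Q/3$, because $2Q-3nk=(2n-k)(n-2k)$. With $s=(1+2r^{2})/3$, we
therefore have $|L|^{2} \geq Qs$ and $|N|^{2} \leq 3Qs$. The first bound follows,
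since $s^{3} \geq r^{4}$ by the arithmetic-geometric mean inequality.

On $\gamma_{+}$ we have $y=e^{-it}$, $L=m+ky$ and $-N=m-2ny+ky^{2}$. So the
calculation leading to \eqref{eq:moduli} applies with $(y,m,n,-k)$ in place of
$(x,n,m,k)$. This substitution fixes $Q$, and gives
\begin{align*}
|L|^{2} &= Q+mk(1-r^{2}) \geq Q, \\
|N|^{2} &= Q(1+2r^{2})+mk(1-r^{2})^{2} \leq 3Q,
\end{align*}
where the last step uses $mk \leq Q$. This proves the second bound.
\end{proof}

\begin{lemma}
\label{lem:estimate}
If $n \geq 3$, then
\[
\Delta=\frac{A}{Q}+B\Real \frac{1}{\lambda^{3}}+\frac{E}{Q^{3/2}},
\quad \text{where} \quad
|E| \leq 0.77 \left( \frac{1}{m-1}+\frac{1}{n+1} \right).
\]
\end{lemma}

\begin{proof}
Differentiation with respect to $x$ gives
\[
\frac{W'}{W}=\frac{L}{xy}, \qquad
\left( \frac{y}{mL} \right)'=-\frac{1}{L^{2}}, \qquad
\left( \frac{xy}{L^{3}} \right)'=\frac{N}{L^{4}}.
\]
Hence, for $q \neq 0$,
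\[
\frac{W^{q}}{mx}
=\left\{ W^{q} \left( \frac{y}{qmL}+\frac{xy}{q^{2}L^{3}} \right) \right\}'
-\frac{W^{q}N}{q^{2}L^{4}}.
\]
None of these functions has a pole on $\gamma_{q}$, where $|x| \leq 1$ and so
$L \neq 0$. The expression in braces vanishes at the initial point of $\gamma_{q}$.
At the final point, $W=e^{i\theta}$, $y=\overline{\omega}$, $xy=1$ and $L=\lambda$.
So Lemma~\ref{lem:identity} becomes
\begin{equation}
\label{eq:parts}
\begin{split}
\Delta={}&\frac{2}{\pi} \Imag \left( \frac{\overline{\omega}}{m\lambda} \right)
\sum_{q \geq 1} \frac{\cos q\theta}{q^{2}}
+\frac{2}{\pi} \Real \left( \frac{1}{\lambda^{3}} \right)
\sum_{q \geq 1} \frac{\sin q\theta}{q^{3}} \\
&-\frac{1}{\pi} \sum_{q \neq 0} \frac{1}{q^{3}}
\Imag \int_{\gamma_{q}} \frac{W^{q}N}{L^{4}} \, dx.
\end{split}
\end{equation}

We have
$\Imag(\overline{\omega}/\lambda)=\Imag(n\overline{\omega}-k\overline{\omega}^{2})/Q
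=-\sqrt{3}\,m/(2Q)$. The two trigonometric sums are classical \cite[1.443]{GR}:
for $|\theta| \leq \pi$,
\[
\sum_{q \geq 1} \frac{\cos q\theta}{q^{2}}
=\frac{\pi^{2}}{6}-\frac{\pi|\theta|}{2}+\frac{\theta^{2}}{4},
\qquad
\sum_{q \geq 1} \frac{\sin q\theta}{q^{3}}
=\frac{\theta(\pi-|\theta|)(2\pi-|\theta|)}{12}.
\]
The four columns of the table in Theorem~\ref{thm:main} correspond to $\theta=0$,
$2\pi\epsilon/3$, $\pi$ and $-\pi\epsilon/3$. At these points the first sum is
$\pi^{2}/6$, $-\pi^{2}/18$, $-\pi^{2}/12$ and $\pi^{2}/36$, and the second is $0$,
$2\pi^{3}\epsilon/81$, $0$ and $-5\pi^{3}\epsilon/162$. So the first two terms of
\eqref{eq:parts} are $A/Q$ and $B\Real \lambda^{-3}$.

It remains to bound the last term. We have $|W^{q}| \leq r^{m}$ on $\gamma_{-}$
for $q<0$, and $|W^{q}| \leq r^{n}$ on $\gamma_{+}$ for $q>0$. On both arcs,
$|dx|=dr/\cos(t/2) \leq 2\,dr/\sqrt{3}$. As $m \geq 2$, Lemma~\ref{lem:arcs} gives
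\[
|E| \leq \frac{2\zeta(3)}{\pi} \int_{0}^{1} \left( r^{m-2}+r^{n} \right) dr
=\frac{2\zeta(3)}{\pi} \left( \frac{1}{m-1}+\frac{1}{n+1} \right),
\]
and $2\zeta(3)/\pi=0.765\ldots$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first prove the expansion \eqref{eq:expansion}. The case $n=2$ can be absorbed
into the implied constant, so let $n \geq 3$. Then $m>n/2$ by coprimality, and so
$m-1 \geq n/3$. Hence the error term in Lemma~\ref{lem:estimate} satisfies
$|E|/Q^{3/2} \leq 5/n^{4}$. For the main terms,
\[
\left| \frac{1}{Q}-\frac{n+k}{n^{3}} \right|=\frac{k^{3}}{n^{3}Q} \leq \frac{k^{2}}{n^{4}},
\qquad
\left| \frac{1}{\lambda^{3}}-\frac{1}{n^{3}} \right| \leq \frac{3k}{m^{4}} \leq \frac{48k}{n^{4}}.
\]
The first estimate uses $(n+k)Q=n^{3}+k^{3}$, and the second comes from integrating
$3z^{-4}$ along the segment from $n$ to $\lambda$. This proves \eqref{eq:expansion}.

\medskip

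We now show that $\Delta$ has the sign of $A$. For $n \geq 3$,
Lemma~\ref{lem:estimate} says that
\[
Q^{3/2}\Delta=A\sqrt{Q}+B\cos(3\arg \lambda)+E.
\]
The cosine is non-negative, since $|\lambda-n| \leq n/2$ forces
$|\arg \lambda| \leq \pi/6$. From the table, $|A|>0.15$ and $|B|<0.61$, and
$AB \geq 0$ unless $\epsilon=-1$.

\smallskip

\noindent
$\bullet$ Let $n \geq 5$ and $\epsilon \neq -1$. It is enough to show that
$|A|\sqrt{Q}>|E|$. Since $Q>16$ and $m \geq 3$,
\[
|A|\sqrt{Q}>0.6>0.77 \left( \tfrac{1}{2}+\tfrac{1}{6} \right) \geq |E|.
\]

\noindent
$\bullet$ Let $n \geq 5$ and $\epsilon=-1$. As $k \leq n/2$ is prime to $n$, either
$(n,k)=(7,1)$ or $n \geq 8$. So $Q \geq 43$ and $m \geq 5$, and
\[
|A|\sqrt{Q}-|B|>0.36>0.77 \left( \tfrac{1}{4}+\tfrac{1}{8} \right) \geq |E|.
\]

\noindent
$\bullet$ Let $n=4$ and $\delta=1$. Then $k=1$, $Q=13$, $A>0.3$ and $|B|<0.49$, so
\[
A\sqrt{Q}-|B|>0.59>0.77 \left( \tfrac{1}{2}+\tfrac{1}{5} \right) \geq |E|.
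\]

Five pairs $(n,\delta)$ remain, all with $k=1$. By Lemma~\ref{lem:identity}, it is
enough to examine one trinomial, or its reciprocal, for each pair.

We need $M(P)>\rho$ for $(n,\delta)=(2,-1)$ and $(3,1)$. Take $z^{2}-z-1$ and
$z^{3}-z^{2}-1$. Both are negative at $1.4$, so both have a zero greater than
$1.4>\rho$.

We need $M(P)<\rho$ for $(n,\delta)=(2,1)$, $(3,-1)$ and $(4,-1)$. Take
$z^{2}+z+1$, $z^{3}-z-1$ and $z^{4}-z^{3}-1$. The quadratic has measure $1$. The
cubic has a single real zero, which lies in $(1,1.33)$. The quartic has two real
zeros by Descartes' rule of signs. One lies in $(-1,-0.8)$ and the other in
$(1.3,1.381)$, as $1.381^{3} \cdot 0.381>1$. For the cubic and the quartic, the
product of the real zeros thus has modulus greater than $1$, so the remaining
conjugate pair lies inside the unit circle. Their measures therefore equal their
positive zeros, which are less than $1.381<\rho$. \qed

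\begin{thebibliography}{9}

\bibitem{Bo}
D. W. Boyd, \emph{Speculations concerning the range of Mahler's measure},
Canad. Math. Bull. \textbf{24} (1981), 453--469.

\bibitem{Co}
J. D. Condon, \emph{Asymptotic expansion of the difference of two Mahler measures},
J. Number Theory \textbf{132} (2012), 1962--1983; arXiv:1111.0241.

\bibitem{Du}
W. Duke, \emph{A combinatorial problem related to Mahler's measure},
Bull. London Math. Soc. \textbf{39} (2007), 741--748.

\bibitem{Fl}
V. Flammang, \emph{The Mahler measure of trinomials of height $1$},
J. Aust. Math. Soc. \textbf{96} (2014), 231--243.

\bibitem{GR}
I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products},
7th ed., Academic Press, 2007.

\bibitem{Le}
D. H. Lehmer, \emph{Factorization of certain cyclotomic functions},
Ann. of Math. (2) \textbf{34} (1933), 461--479.

\bibitem{S1}
C. J. Smyth, \emph{On the product of the conjugates outside the unit circle of an
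algebraic integer}, Bull. London Math. Soc. \textbf{3} (1971), 169--175.

\bibitem{S2}
C. J. Smyth, \emph{On measures of polynomials in several variables},
Bull. Austral. Math. Soc. \textbf{23} (1981), 49--63.

\bibitem{Vo}
P. M. Voutier, \emph{Smyth's Conjecture on the Mahler Measure of non-reciprocal
trinomials of height $1$}, arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
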